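\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Inclusion Logic and Fixed Point Logic:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dom}{\mathtt{Dom}}
\newcommand{\ar}{\mathtt{ar}}
\newcommand{\gfp}{\mathsf{gfp}}
\newcommand{\INCL}{\mathrm{FO}(\subseteq)}
\newcommand{\PGFP}{\mathrm{GFP}^+}
\newcommand{\PTIME}{\mathsf{PTIME}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Galliani and Hella that Inclusion
Logic and Positive Greatest Fixed Point Logic have the same expressive power.
The proof covers formulas as well as sentences, over arbitrary models. It
needs no normal form and no games, and relies only on the Knaster--Tarski
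theorem.
\end{abstract}

\section{Introduction}

Inclusion Logic \cite{galliani12}, $\INCL$, extends First Order Logic with
atoms $\vec t_1\subseteq\vec t_2$. Its formulas are evaluated on \emph{teams},
that is, on sets of assignments \cite{hodges97,vaananen07}, and such an atom
says that every value of $\vec t_1$ in the team is also a value of $\vec t_2$.
Galliani and Hella \cite{gh13} proved that $\INCL$ is equivalent to Positive
Greatest Fixed Point Logic, $\PGFP$, and hence captures $\PTIME$ on ordered
finite models.

The harder half of their theorem is the passage from $\PGFP$ to $\INCL$. There
are two obstacles. First, fixed point operators may be nested. This is dealt
with in \cite{gh13} by quoting the normal form theorem of Moschovakis and
Immerman \cite{moschovakis74,immerman86}, which merges all the operators into
one. Second, a disjunction splits the team, and so may damage a relation that
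the team represents. This is dealt with by adding quantifiers and an inclusion
atom at every disjunction. A different proof, due to Gr\"adel
\cite{gradel16}, describes both logics in terms of traps in safety games and
obtains the translations from interpretations of these games.

In this paper we remove both obstacles with one definition. We give each
relation variable $R$ its own tuple $\vec r$ of individual variables, and we
make the replacements
\[
 R\vec t\ \mapsto\ \vec t\subseteq\vec r,
 \qquad
 [\gfp_{R,\vec x}\,\psi]\vec t\ \mapsto\
 \exists\vec r\,\exists\vec x\,
 (\vec t\subseteq\vec r\land\vec r\subseteq\vec x\land\psi)
\]
throughout the formula, after absorbing any parameters of the fixed points
into $\vec x$. Connectives and quantifiers stay as they are. The second
replacement restates the Knaster--Tarski condition: $\vec t$ belongs to some
relation all of whose tuples satisfy $\psi$. As the original formula never
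mentions $\vec r$, a team can be split without looking at $\vec r$, and then
each nonempty part still holds the whole relation. As different relation
variables use different tuples, nesting takes care of itself. One short
induction (Lemma~\ref{main}) verifies this.

For the other half, we write down the rules of Team Semantics with
second-order quantifiers, and remove those quantifiers by a single lemma
(Lemma~\ref{elim}). This yields essentially the formulas of \cite{gh13}, but
without a separate fixed point argument for each connective.
Theorem~\ref{inc-gfp} and Corollary~\ref{sentences} below are Theorem~15 and
Corollary~17 of \cite{gh13}. Theorem~\ref{gfp-inc} is their Theorem~16,
extended from first-order formulas and single fixed points to all of $\PGFP$.

Several ingredients come from earlier work. Reading $R\vec t$ as an inclusion
atom, guessing a post-fixed relation with existential quantifiers, and keeping
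a copy of a relation in new variables are all ideas of \cite{gh13}. Our change
is to make the copy once, where $R$ is bound, and to use an induction
hypothesis that carries it through the whole formula. R\"onnholm also
represents relation variables by tuples of variables, in his translations of
Existential Second Order Logic. He uses a special value-preserving disjunction
for Inclusion/Exclusion Logic \cite{ronnholm15}, and the ordinary one for
Inclusion Logic with strict semantics \cite{ronnholm16}. The second-order
transcription of Team Semantics is standard \cite{vaananen07,galliani12}, and
Lemma~\ref{elim} is a case of the fixed point version of Ackermann's lemma due
to Nonnengart and Sza{\l}as \cite{ns95}; we include its proof.

\section{Preliminaries}

\subsection{Team Semantics and Inclusion Atoms}

Models are nonempty, and may be finite or infinite. A \emph{team} $X$ over a
model $M$ is a set of assignments into $\dom(M)$ with a common domain
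$\dom(X)$. If $\vec t$ is a tuple of terms, then $\vec t\langle s\rangle$ is
its value under $s$, and $X(\vec t)=\{\vec t\langle s\rangle:s\in X\}$. If
$\vec v$ is a tuple of distinct variables and $P$ is a $|\vec v|$-ary
relation, we put $X[P/\vec v]=\{s[\vec a/\vec v]:s\in X,\ \vec a\in P\}$. Any
old values of $\vec v$ are overwritten.

\begin{definition}
The formulas of $\INCL$ are built from first-order literals $\alpha$ and atoms
$\vec t_1\subseteq\vec t_2$, where $|\vec t_1|=|\vec t_2|$, by means of
$\land,\lor,\exists,\forall$. Their (lax) semantics is as follows.
\begin{description}
\item[TS-lit:] $M\models_X\alpha$ iff every $s\in X$ satisfies $\alpha$.
\item[TS-inc:] $M\models_X\vec t_1\subseteq\vec t_2$ iff
 $X(\vec t_1)\subseteq X(\vec t_2)$.
\item[TS-$\land$:] $M\models_X\psi_1\land\psi_2$ iff $M\models_X\psi_i$ for
 $i=1,2$.
\item[TS-$\lor$:] $M\models_X\psi_1\lor\psi_2$ iff $X$ is a union
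 $X_1\cup X_2$ with $M\models_{X_i}\psi_i$ for $i=1,2$.
\item[TS-$\exists$:] $M\models_X\exists v\,\psi$ iff there are nonempty sets
 $H(s)\subseteq\dom(M)$, for $s\in X$, such that the team
 $X[H/v]=\{s[a/v]:s\in X,\ a\in H(s)\}$ satisfies $\psi$.
\item[TS-$\forall$:] $M\models_X\forall v\,\psi$ iff $X[\dom(M)/v]$ satisfies
 $\psi$.
\end{description}
A sentence is \emph{true} in $M$ if the team $\{\emptyset\}$ satisfies it.
\end{definition}

The empty team satisfies every formula. Repeated use of TS-$\exists$ gives two
facts about blocks of quantifiers.
\begin{description}
\item[(E1)] If $M\models_X\exists\vec v\,\psi$, then $M\models_Y\psi$ for some
 $Y$ such that $Y(\vec t)=X(\vec t)$ whenever $\vec t$ contains no variable of
 $\vec v$.
\item[(E2)] If $P\neq\emptyset$ and $M\models_{X[P/\vec v]}\psi$, then
 $M\models_X\exists\vec v\,\psi$.
\end{description}
For (E2), choose as the values of $v_i$ all $a$ such that
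$(s(v_1),\ldots,s(v_{i-1}),a)$ is an initial segment of a tuple in $P$.

\subsection{Greatest Fixed Points}\label{sec:gfp}

\begin{definition}
The formulas of $\PGFP$, in negation normal form, are built from first-order
literals over the signature and unnegated atoms $R\vec t$, where $R$ is a
relation variable, by means of $\land,\lor,\exists,\forall$ and the operator
$[\gfp_{R,\vec x}\,\psi]\vec t$. Here $\vec x$ is a tuple of distinct
variables, and $|\vec x|=|\vec t|=\ar(R)$. We have
$M\models_s[\gfp_{R,\vec x}\,\psi]\vec t$ iff $\vec t\langle s\rangle$ belongs
to the greatest fixed point of the map
\[
 \Gamma(P)=\{\vec a:(M,P)\models_{s[\vec a/\vec x]}\psi\},
\]
where $(M,P)$ is $M$ with $R$ interpreted as $P$.
\end{definition}

Relation variables are never negated, so enlarging their interpretations
preserves truth. In particular, $\Gamma$ is monotone. We call $P$
\emph{post-fixed} if $P\subseteq\Gamma(P)$.

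\begin{theorem}[Knaster--Tarski \cite{tarski55}]\label{kt}
A monotone map on a power set has a greatest fixed point, and this fixed point
contains every post-fixed set.
\end{theorem}

We allow relation variables of arity $0$, which denote truth values. This is
only a convenience: a nullary $[\gfp_R\,\psi]$ is equivalent to $\psi$ with
$R$ replaced by $\top:=\forall v\,(v=v)$.

The \emph{parameters} of $[\gfp_{R,\vec x}\,\psi]\vec t$ are the free
individual variables $\vec p$ of $\psi$ that are not in $\vec x$. They can be
removed in the usual way. Rename bound variables so that no variable of
$\vec p$ is bound in $\psi$, and obtain $\psi'$ by replacing each free
occurrence of an atom $R\vec u$ with $R'\vec u\vec p$, where $R'$ is new. A
relation $P'$ is post-fixed for $\psi'$ iff each section
$\{\vec a:\vec a\vec b\in P'\}$ is post-fixed for $\psi$ at $\vec p=\vec b$.
Hence the formula is equivalent to
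$[\gfp_{R',\vec x\vec p}\,\psi']\vec t\vec p$, which has the same free
variables. Treating the operators from the outside in, and then renaming bound
variables, we can therefore make any $\PGFP$-formula \emph{clean}: in each
subformula $[\gfp_{R,\vec x}\,\psi]\vec t$ there are no parameters, and no
variable of $\vec x$ occurs in $\vec t$. Operators may still be nested, and
$\psi$ may contain relation variables bound further out.

\section{Inclusion Logic is equivalent to $\PGFP$}

We begin with the lemma that removes second-order quantifiers. A
\emph{constraint on $S$} is a sentence $\forall\vec y\,(S\vec y\to\theta)$,
where $\vec y$ consists of distinct variables and $\theta$ is in $\PGFP$. (For
first-order $\theta$, such sentences are called myopic in \cite{gh13}.) A
\emph{system} is a finite conjunction of constraints, possibly on different
relation variables. The constraints on a given $S$ can always be merged into
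one by conjoining their right-hand sides; if there are none, we take
$\theta=\top$.

\begin{lemma}\label{elim}
If $\Sigma$ is a system, then $\exists S\,\Sigma$ is equivalent to a system
whose free relation variables are among those of $\exists S\,\Sigma$.
\end{lemma}

\begin{proof}
Write $\Sigma$ as $\forall\vec y\,(S\vec y\to\theta)\land\Sigma'$, where
$\Sigma'$ has no constraint on $S$. The first conjunct says that $S$ is
post-fixed for $\theta$, so the largest relation satisfying it is the greatest
fixed point $G$. In $\Sigma'$ the variable $S$ occurs only on right-hand
sides, so enlarging $S$ preserves $\Sigma'$. Thus $\exists S\,\Sigma$ holds
iff $\Sigma'$ holds for $S=G$. The required system is therefore $\Sigma'$ with
each atom $S\vec t$ replaced by $[\gfp_{S,\vec y}\,\theta]\vec t$, after
renaming bound variables to avoid clashes.
\end{proof}

\begin{theorem}\label{inc-gfp}
Let $\phi$ be an $\INCL$-formula whose free variables are among the distinct
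variables $\vec x$. There is a $\PGFP$-formula $\phi^*(R,\vec x)$, with
$\ar(R)=|\vec x|$, such that for every model $M$ and every team $X$ with
domain $\vec x$,
\[
 M\models_X\phi\iff(M,X(\vec x))\models_s\phi^*\text{ for all }s\in X.
\]
\end{theorem}

\begin{proof}
Identify $X$ with the relation $X(\vec x)$. It suffices to find a system
$\Sigma_\phi(R)$, with no other free relation variable, which says that the
team $R$ satisfies $\phi$. Indeed, merging its constraints gives
$\forall\vec x\,(R\vec x\to\phi^*)$ with $\phi^*$ as required. By
Lemma~\ref{elim} we may use existential quantifiers over relations, and so we
can copy the semantic rules, by induction on $\phi$.
\begin{enumerate}
\item For a literal $\alpha$, take $\forall\vec x\,(R\vec x\to\alpha)$.
\item For $\vec t_1\subseteq\vec t_2$, take
 $\forall\vec x\,\big(R\vec x\to\exists\vec z\,
 (R\vec z\land\vec t_1(\vec x)=\vec t_2(\vec z))\big)$, with $\vec z$ new.
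\item For $\psi\land\theta$, take $\Sigma_\psi(R)\land\Sigma_\theta(R)$.
\item For $\psi\lor\theta$, take
 $\exists S\,\exists T\,(\Sigma_\psi(S)\land\Sigma_\theta(T)\land R=S\cup T)$,
 where $R=S\cup T$ is the system
 \[
  \forall\vec x\,(S\vec x\to R\vec x)\land
  \forall\vec x\,(T\vec x\to R\vec x)\land
  \forall\vec x\,(R\vec x\to S\vec x\lor T\vec x).
 \]
\item For $Qv\,\psi$, where $Q\in\{\exists,\forall\}$, let $\vec y$ be
 $\vec x$ if $v$ is in $\vec x$, and $\vec xv$ otherwise. Take
 \[
  \exists S\,\big(\Sigma_\psi(S)\land
  \forall\vec y\,(S\vec y\to\exists v\,R\vec x)\land
  \forall\vec x\,(R\vec x\to Qv\,S\vec y)\big).
 \]
 The two constraints say that $S$ consists of assignments $s[a/v]$ with
 $s\in R$, and that for each $s\in R$ it contains some of these (if
 $Q=\exists$) or all of them (if $Q=\forall$). This is the rule TS-$Q$.\qedhere
\end{enumerate}
\end{proof}

We turn to the converse. For each relation variable $R$ we reserve a tuple
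$\vec r_R$ of $\ar(R)$ distinct variables, the \emph{register} of $R$.
Registers are pairwise disjoint, and their variables are not used in
$\PGFP$-formulas.

\begin{definition}
For a clean $\PGFP$-formula $\eta$, define the $\INCL$-formula $\eta^+$ by
\begin{align*}
 (R\vec t)^+&:=\ \vec t\subseteq\vec r_R,\\
 ([\gfp_{R,\vec x}\,\psi]\vec t)^+&:=\ \exists\vec r_R\,\exists\vec x\,
 (\vec t\subseteq\vec r_R\land\vec r_R\subseteq\vec x\land\psi^+).
\end{align*}
The translation fixes literals over the signature and commutes with
$\land,\lor,\exists,\forall$.
\end{definition}

Suppose that $M$ interprets some relation variables, and that $\dom(X)$
contains their registers. We say that $X$ is
\begin{itemize}
\item \emph{bounded} in $M$ if $X(\vec r_R)\subseteq R^M$ for each of these
 $R$;
\item \emph{full} in $M$ if $X[R^M/\vec r_R]\subseteq X$ for each of these
 $R$.
\end{itemize}
Thus in a bounded team the register of $R$ holds only tuples of $R^M$, while a
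full team is closed under writing any tuple of $R^M$ into that register.

\begin{lemma}\label{main}
Let $M$ and $X$ be as above, and let $\eta$ be a clean $\PGFP$-formula whose
free relation variables are interpreted in $M$ and whose free individual
variables are in $\dom(X)$.
\begin{description}
\item[(a)] If $X$ is bounded and $M\models_X\eta^+$, then $M\models_s\eta$ for
 all $s\in X$.
\item[(b)] If $X$ is full and $M\models_s\eta$ for all $s\in X$, then
 $M\models_X\eta^+$.
\end{description}
\end{lemma}

\begin{proof}
We use induction on $\eta$, for all $M$ and $X$ at once. Note that $\eta^+$
contains no relation variables, so their interpretations do not affect it. We
may assume that $X\neq\emptyset$. Literals over the signature and conjunctions
are immediate.
\begin{enumerate}
\item Let $\eta$ be $R\vec t$. In (a) we have
 $X(\vec t)\subseteq X(\vec r_R)\subseteq R^M$. In (b) we have
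 $X(\vec t)\subseteq R^M\subseteq X(\vec r_R)$, as $X$ is full and nonempty.

\item Let $\eta$ be $\psi_1\lor\psi_2$.

 (a) Subteams of $X$ are bounded, so the induction hypothesis applies to both
 parts of the split.

 (b) The teams $X_i=\{s\in X:M\models_s\psi_i\}$ cover $X$. They are full,
 because $\psi_i$ mentions no register. Hence $M\models_{X_i}\psi_i^+$.

\item Let $\eta$ be $Qv\,\psi$, where $Q\in\{\exists,\forall\}$.

 (a) The team given by TS-$Q$ is bounded, because $v$ is in no register. So
 all its assignments satisfy $\psi$, and every $s\in X$ satisfies $Qv\,\psi$.

 (b) Put $H(s)=\{a:M\models_{s[a/v]}\psi\}$. This set is nonempty, and it is
 $\dom(M)$ if $Q=\forall$. It does not depend on the values of the registers,
 so $X[H/v]$ is full. Hence $M\models_{X[H/v]}\psi^+$.

\item Let $\eta$ be $[\gfp_{R,\vec x}\,\psi]\vec t$, and write $\vec r$ for
 $\vec r_R$. Since there are no parameters, the map $\Gamma$ and its greatest
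 fixed point $G$ do not depend on an assignment. So all $s\in X$ satisfy
 $\eta$ iff $X(\vec t)\subseteq G$.

 (a) By (E1), the formula
 $\vec t\subseteq\vec r\land\vec r\subseteq\vec x\land\psi^+$ is satisfied by
 a team $Y$ in which $\vec t$ and the registers other than $\vec r$ take the
 same values as in $X$. Put $P=Y(\vec r)$. Then $Y$ is bounded in $(M,P)$, and
 the induction hypothesis gives the last inclusion in
 \[
  X(\vec t)=Y(\vec t)\subseteq P\subseteq Y(\vec x)\subseteq\Gamma(P).
 \]
 Thus $P$ is post-fixed, and $X(\vec t)\subseteq P\subseteq G$.

 (b) Since $X(\vec t)\subseteq G$, the relation $G$ is nonempty. The team
 $Y=X[G/\vec r][G/\vec x]$ is full in $(M,G)$, and
 \[
  Y(\vec t)=X(\vec t)\subseteq G=Y(\vec r)=Y(\vec x)=\Gamma(G).
 \]
 So $Y$ satisfies both inclusion atoms, and all its assignments satisfy $\psi$
 in $(M,G)$. By the induction hypothesis $Y$ satisfies $\psi^+$, and two
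 applications of (E2) give $M\models_X\eta^+$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{gfp-inc}
Let $\eta$ be any $\PGFP$-formula, made clean as in Section~\ref{sec:gfp},
with free individual variables among $\vec x\vec y$. Let $M$ be a model and
$X$ a team whose domain contains $\vec x\vec y$.
\begin{description}
\item[(a)] If $\eta$ has no free relation variable other than $R$, and
 $\ar(R)=|\vec x|$, then
 \[
  M\models_X\exists\vec r_R\,(\vec r_R\subseteq\vec x\land\eta^+)
  \iff(M,X(\vec x))\models_s\eta\text{ for all }s\in X.
 \]
\item[(b)] If $\eta$ has no free relation variables, then
 \[
  M\models_X\eta^+\iff M\models_s\eta\text{ for all }s\in X.
 \]
\end{description}
\end{theorem}

\begin{proof}
(a) We may assume that $X\neq\emptyset$. Put $N=(M,X(\vec x))$. If the
left-hand side holds, then (E1) gives a team $Y$ satisfying
$\vec r_R\subseteq\vec x\land\eta^+$ with $Y(\vec x\vec y)=X(\vec x\vec y)$.
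This team is bounded in $N$, so Lemma~\ref{main}(a) gives the right-hand side.
Conversely, the team $X[X(\vec x)/\vec r_R]$ is full in $N$ and satisfies
$\vec r_R\subseteq\vec x$. If the right-hand side holds, then this team
satisfies $\eta^+$ by Lemma~\ref{main}(b), and (E2) applies.

(b) When no relation variable is interpreted, every team is both bounded and
full, so this is Lemma~\ref{main}.
\end{proof}

\begin{corollary}\label{sentences}
The sentences of $\INCL$ and the sentences of $\PGFP$ define the same classes
of models.
\end{corollary}

\begin{proof}
Take $X=\{\emptyset\}$. By Theorem~\ref{gfp-inc}(b), a clean $\PGFP$-sentence
$\eta$ is equivalent to $\eta^+$. By Theorem~\ref{inc-gfp} with $\vec x$
empty, an $\INCL$-sentence $\phi$ is equivalent to $\phi^*$ with the nullary
$R$ replaced by $\top$.
\end{proof}

Since $\PGFP$ defines exactly the $\PTIME$ classes of linearly ordered finite
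models \cite{immerman86,vardi82}, the same is true of $\INCL$.

We end with an example showing why the register must be kept apart from the
variables $\vec x$ of the fixed point operator.

\begin{example}
The formula $[\gfp_{R,x}\,(Ux\lor\exists y\,(Exy\land Ry))]z$ says that some
$E$-path from $z$ reaches $U$ or goes on forever. Its translation is
\[
 \exists r\,\exists x\,\big(z\subseteq r\land r\subseteq x\land
 (Ux\lor\exists y\,(Exy\land y\subseteq r))\big).
\]
Let $\dom(M)=\{0,1\}$, $E^M=\{(0,1)\}$, $U^M=\{1\}$ and $z=0$. We give $(r,x)$
all four values and split the team according to $x$. The part with $x=0$ still
has both values of $r$, so it satisfies the second disjunct with $y=1$. If $r$
were identified with $x$, the formula would fail: the part containing $x=0$
would also have to contain $x=1$, and $1$ has no successor.
\end{example}

\section{Conclusions and Further Work}

Both halves of the Galliani--Hella theorem follow from the description of a
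greatest fixed point as the largest post-fixed relation. In Lemma~\ref{elim}
it turns a quantified relation into a fixed point, and in Lemma~\ref{main} it
turns a fixed point into a quantified register.

The translation $\eta\mapsto\eta^+$ also keeps the shape of a clean formula.
It increases length only linearly, adds no disjunctions or universal
quantifiers, and produces inclusion atoms whose arities are those of the
relation variables of $\eta$. It may therefore be a convenient tool for
comparing fragments of the two logics. For existing work on fragments of
Inclusion Logic, in particular those of bounded arity, see
\cite{hannula14,ronnholm15,hoelzel19}.

\end{document}
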